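\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\calK}{\mathcal K}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\Isom}{\mathrm{Isom}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{A short construction of almost-Fuchsian disc bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Bronstein's theorem that nontrivial disc bundles over surfaces of large genus carry convex-cocompact hyperbolic structures containing a superminimal surface of arbitrarily small second fundamental form. We let the holomorphic datum of the curvature equations vary with the metric of the normal bundle. The only estimate needed is then a linear one, and it follows from the maximum principle. The proof is effective: degree $d$ and $|\II|<r$ are achieved in every genus $g>1+1200\,d/r^2$.
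\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Context}

\subsubsection{Almost-Fuchsian representations and superminimal maps}
This paper is about immersions $f:\widetilde\Sigma\to\HH^4$ of the universal cover of a closed oriented surface, equivariant under a representation $\rho:\pi_1\Sigma\to\Isom(\HH^4)$. We write $\II_f$ for the second fundamental form and $|\II_f|$ for its Hilbert--Schmidt norm, which bounds every principal curvature.

A discrete and faithful $\rho$ is \emph{almost-Fuchsian} if $f$ can be chosen proper and minimal, with principal curvatures in $(-1,1)$. The notion comes from Uhlenbeck's work in dimension three \cite{Uhl83}. A minimal $f$ is \emph{superminimal} if at each point the curve $\{\II_f(X,X):|X|=1\}$ is a circle, possibly of radius zero. Loftin--McIntosh \cite{LM19} relate these maps to complex variations of Hodge structures.

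\subsubsection{Hyperbolic disc bundles}
Complete hyperbolic structures on nontrivial disc bundles over closed surfaces were found by Gromov--Lawson--Thurston \cite{GLT88} and Kuiper \cite{Kui88}; see \cite{AC20} for more recent examples. Bronstein \cite{Bro23} proved that in large genus the bundle of degree $1$ has an almost-Fuchsian structure, with $f$ superminimal and $|\II_f|$ as small as one likes. This is the theorem we reprove.

\subsubsection{The earlier proofs}
The problem is to find a line bundle $N$ of degree $d$, a section $\alpha\in H^0(K^2N)$ and functions $u,v$ on a hyperbolic surface of genus $g$ such that
\begin{equation}\label{system}
\left\{\begin{aligned}
\Delta u&=e^{2u}-1+e^{2v-2u}|\alpha|^2,\\
\Delta v&=c-e^{2v-2u}|\alpha|^2,
\end{aligned}\right.
\qquad c=\frac{d}{2g-2},
\end{equation}
with $e^{2v-4u}|\alpha|^2$ small. The second equation has the wrong sign for the maximum principle.

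In \cite{Bro23}, one first chooses a \emph{balanced} $\alpha$, meaning that the maximum of $|\alpha|^2$ is comparable to its mean. One must then bound the oscillation of $v$ independently of the genus. This uses covers with a uniform spectral gap \cite{MNP22}, a uniform Moser--Trudinger inequality, $W^{2,2}$ estimates and a quantitative implicit function theorem. Schauder's theorem concludes the argument. Bronstein's second proof \cite[Appendix A]{Bro24} does without the Moser--Trudinger inequality and treats every $d$ in large genus. To our knowledge, it still starts from a fixed section on a surface with controlled spectral gap.

We keep from these papers the system \eqref{system}, the idea of balanced sections and the use of Schauder's theorem. The new point is that $\alpha$ need not be fixed. We choose it, as a function of $v$, so that $e^{2v}|\alpha|^2$ is balanced. The oscillation of $v$ then plays no role, and neither do the spectral gap, the systole or any Sobolev constant.

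\subsection{Statement of the result}
\begin{theorem}\label{main}
Let $r\in(0,1)$, let $d\geq1$ be an integer, and let $\Sigma$ be a closed oriented surface of genus $g>1+1200\,d/r^2$. There are a representation $\rho:\pi_1\Sigma\to\Isom_+(\HH^4)$ and a map $f:\widetilde\Sigma\to\HH^4$ such that:
\begin{itemize}
\item[(a)] $\rho$ is discrete, faithful, convex-cocompact and almost-Fuchsian;
\item[(b)] $f$ is a superminimal $\rho$-equivariant embedding;
\item[(c)] $|\II_f|<r$ at every point;
\item[(d)] $\rho\backslash\HH^4$ is diffeomorphic to the disc bundle of degree $d$ over $\Sigma$.
\end{itemize}
\end{theorem}

The case $d=1$ is \cite[Theorem 1.1]{Bro23}, now with an explicit bound on the genus, and the general case contains \cite[Corollary 1.2]{Bro23}. The bound is optimal up to the value of the constant $1200$ (Remark \ref{sharp}). As in \cite{Bro23}, the conformal structure for which $f$ is conformal is chosen during the construction. Theorem \ref{analysis} gives a sufficient condition on it.

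\subsection{Scheme of proof}
\subsubsection{From the equations to the geometry}
Section \ref{sec:eq} shows that a small solution of \eqref{system} gives (a)--(d). This part is standard, and we include the proofs for completeness.

\subsubsection{Choosing the section}
In Section \ref{sec:bal} we place a bump section of $K^2N$ on each of $m$ disjoint discs of a fixed radius. We define $\alpha_v$ as the orthogonal projection of their sum onto $H^0(K^2N)$, for the weight $e^{2v}$. If the curvature $c-\Delta v$ lies in $[0,\frac12]$, then $e^{2v}|\alpha_v|^2$ is at most $2$, while its integral is at least a constant times $m$.

\subsubsection{Finding a fixed point}
Once rescaled to have integral $2\pi d$, the function $e^{2v-2u}|\alpha_v|^2$ is therefore $O(d/m)$. So it is again the curvature of a metric on $N$, with values in $[0,\frac12]$. This gives a self-map of a convex set, whose fixed points solve \eqref{system} (Section \ref{sec:fix}). In Section \ref{sec:proof} we take for $\Sigma$ a cyclic cover of one surface of genus $2$, with $m=g-1$.

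\section{The curvature equations}\label{sec:eq}
\subsection{Superminimal equivariant immersions}
\begin{notation}
The surface $\Sigma$ carries a hyperbolic metric $\sigma$ with area form $\omega$. Integrals are taken against $\omega$, and $\Delta=\operatorname{tr}\nabla^2$ on functions and on sections. We regard $T\Sigma$ as a Hermitian holomorphic line bundle, with dual $K$. We write $(e_1,e_2=ie_1)$ for a local orthonormal frame and $\nabla_j$ for $\nabla_{e_j}$.

Hermitian holomorphic line bundles carry their Chern connections. The \emph{curvature} of such a bundle $L$ is the function $\kappa$ for which the curvature form is $F=-i\kappa\omega$. Thus $\int\kappa=2\pi\deg L$, the bundle $K$ has curvature $1$, and a holomorphic section $\beta$ satisfies $\Delta\log|\beta|=-\kappa$ away from its zeros. Multiplying the metric by $e^{2v}$ changes $\kappa$ into $\kappa-\Delta v$.

We fix a holomorphic line bundle $N$ of degree $d$, with a metric $h$ of constant curvature $c=d/(2g-2)$. A section $\alpha$ of $K^2N$ is a complex bilinear map $T\Sigma\times T\Sigma\to N$, and $|\alpha|=|\alpha(e_1,e_1)|$. Norms refer to $\sigma$ and $h$ unless we say otherwise.
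\end{notation}

We use the fundamental theorem of submanifolds \cite[Chapter 1]{DT19}. Over a simply connected Riemannian surface, take a Euclidean plane bundle with a metric connection, and a symmetric $2$-tensor with values in it. If the Gauss, Codazzi and Ricci equations for ambient curvature $-1$ hold, these data are the normal bundle, normal connection and second fundamental form of an isometric immersion into $\HH^4$. The immersion, together with the identification of its normal bundle, is unique up to a unique isometry of $\HH^4$.

\begin{proposition}\label{bonnet}
Let $\alpha\in H^0(K^2N)$ and let $u,v$ be smooth solutions of \eqref{system}. There are $\rho:\pi_1\Sigma\to\Isom_+(\HH^4)$ and a superminimal $\rho$-equivariant immersion $f$ with induced metric $e^{2u}\sigma$, whose normal bundle is equivariantly isomorphic to the lift of $N$, and such that
\[
|\II_f|^2=2e^{2v-4u}|\alpha|^2 .
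\]
\end{proposition}
\begin{proof}
Take the metrics $e^{2u}\sigma$ and $e^{2v}h$, and set $\II=\alpha/\sqrt2$. Let $\eps_j=e^{-u}e_j$ and $n=\II(\eps_1,\eps_1)$. Writing $\|\cdot\|$ for the norm of $e^{2v}h$, we have
\[
\II(\eps_1,\eps_2)=in,\qquad \II(\eps_2,\eps_2)=-n,\qquad 2\|n\|^2=e^{2v-4u}|\alpha|^2 .
\]
So $\II$ is traceless, has the stated norm, and maps the unit circle to the circle $\{e^{2i\theta}n\}$.

Since $\alpha$ is holomorphic, $(\nabla_X\II)(Y,Z)$ is complex trilinear on a complex line. It is therefore symmetric, which is the Codazzi equation. The Gauss equation reads
\[
-e^{-2u}(1+\Delta u)=-1-2\|n\|^2,
\]
which is the first line of \eqref{system}. If $B_\nu$ is the shape operator of $\nu\in N$, the Ricci equation reads
\[
-ie^{-2u}(c-\Delta v)\nu=\II(\eps_1,B_\nu\eps_2)-\II(B_\nu\eps_1,\eps_2).
\]
Its right side equals $-2i\|n\|^2\nu$, so this is the second line of \eqref{system}.

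We obtain $f$ on $\widetilde\Sigma$. Deck transformations preserve the data and the orientations of $T\Sigma$ and $N$, so the uniqueness statement provides $\rho$.
\end{proof}

\subsection{Immersions with small second fundamental form}
The next statement is known; see \cite{Uhl83} for $\HH^3$ and \cite{Jia21,Bro26} for higher codimension.

\begin{proposition}\label{AF}
Let $f:\widetilde\Sigma\to\HH^4$ be a $\rho$-equivariant immersion with $|\II_f|\leq r<1$. Then $f$ is a proper embedding, $\rho$ is discrete, faithful and convex-cocompact, and $\rho\backslash\HH^4$ is diffeomorphic to the quotient of the normal bundle $N_f$ by $\pi_1\Sigma$.
\end{proposition}
\begin{proof}
Give $\widetilde\Sigma$ the induced metric, which is complete because $\Sigma$ is compact. In the hyperboloid model, the normal exponential map $E:N_f\to\HH^4$ is
\[
E(x,t\nu)=\cosh t\,f(x)+\sinh t\,\nu\qquad(|\nu|=1,\ t\geq0).
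\]
Its differential sends the horizontal lift of $Y\in T_x\widetilde\Sigma$ to $df(\cosh t\,Y-\sinh t\,B_\nu Y)$, which has norm at least $(1-r)|Y|$. On the fibre over $x$, the map $E$ is the exponential map of a hyperbolic plane, so it does not decrease lengths. This plane lies in the subspace of $\R^{4,1}$ orthogonal to $df(T_x\widetilde\Sigma)$.

Hence the pullback of the hyperbolic metric is at least $(1-r)^2$ times the complete metric on $N_f$ defined by the normal connection. So $E$ is a covering map, and therefore a diffeomorphism. As $E$ is equivariant and restricts to $f$ on the zero section, everything follows except convex-cocompactness.

By the same estimate, the retraction $E(x,t\nu)\mapsto x$ is $(1-r)^{-1}$-Lipschitz, so $f$ is bi-Lipschitz onto its image. By the Morse lemma this image is quasi-convex, and its closed convex hull lies within bounded distance of it. The group acts cocompactly on that hull.
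\end{proof}

\section{Balanced holomorphic sections for a varying metric}\label{sec:bal}
\begin{definition}
A \emph{standard disc} in $\Sigma$ is an isometrically embedded copy of the subset $\{|z|^2\leq\frac25\}$ of the Poincar\'e disc. Its radius $R$ satisfies $\cosh R=\frac73$, and its area is $\frac{8\pi}3$.
\end{definition}

\begin{theorem}\label{balanced}
Suppose that $\Sigma$ contains $m\geq1$ disjoint standard discs. There is a continuous map $v\mapsto\alpha_v$ from $C^1(\Sigma,\R)$ to $H^0(K^2N)$ such that, whenever $v$ is smooth and $0\leq c-\Delta v\leq\frac12$,
\begin{equation}\label{bal}
\sup e^{2v}|\alpha_v|^2\leq2
\qquad\text{and}\qquad
\int e^{2v}|\alpha_v|^2\geq\frac{2\pi m}{75}.
\end{equation}
\end{theorem}

The proof takes two lemmas. In both, $N$ carries \emph{any} smooth metric whose curvature $\kappa$ lies in $[0,\frac12]$, and norms, connections and projections refer to that metric.

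The tools are classical. The first inequality of Lemma \ref{proj} is the Kodaira--H\"ormander estimate \cite{Hor65}. The second is proved by Bernstein's method of auxiliary functions; see \cite{Ber92} for related uniform estimates for $\dbar$. Correcting bump sections into holomorphic ones is the peak section method \cite{Tia90,Don96}.

View a section $s$ of $K^2N$ as a complex linear $1$-form with values in $KN$, and let
\[
Ds=\sum_j(\nabla_js)(e_j)=(\nabla_1s+i\nabla_2s)(e_1)
\]
be its divergence. The second expression shows that $\ker D=H^0(K^2N)$. The formal adjoint of $D$ is given on sections $\gamma$ of $KN$ by $(D^*\gamma)(X)=-\nabla_X\gamma+i\nabla_{iX}\gamma$. As $KN$ has curvature $1+\kappa$, we get
\begin{equation}\label{weitz}
|D^*\gamma|^2\leq2|\nabla\gamma|^2,\qquad
DD^*\gamma=-\Delta\gamma+iF(e_1,e_2)\gamma=-\Delta\gamma+(1+\kappa)\gamma,
\end{equation}
where $|\nabla\gamma|^2=|\nabla_1\gamma|^2+|\nabla_2\gamma|^2$.

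\begin{lemma}\label{proj}
Let $s$ be a Lipschitz section of $K^2N$, and let $\alpha$ be its $L^2$-orthogonal projection onto $H^0(K^2N)$. If $|s|^2+|Ds|^2\leq M$ almost everywhere, then
\[
\int|\alpha|^2\geq\int\Big(|s|^2-\frac12|Ds|^2\Big)
\qquad\text{and}\qquad
\sup|\alpha|^2\leq12M .
\]
\end{lemma}
\begin{proof}
By \eqref{weitz}, the operator $DD^*$ is elliptic and positive definite. As $Ds$ is bounded, the equation $DD^*\gamma=Ds$ has a solution $\gamma$, which lies in $W^{2,p}$ for all finite $p$. The section $s-D^*\gamma$ is holomorphic and $D^*\gamma$ is orthogonal to $\ker D$, so $\alpha=s-D^*\gamma$. By \eqref{weitz} again, almost everywhere,
\begin{equation}\label{key}
\begin{aligned}
\Delta|\gamma|^2&=2|\nabla\gamma|^2+2(1+\kappa)|\gamma|^2-2\operatorname{Re}\langle Ds,\gamma\rangle\\
&\geq|s-\alpha|^2+2|\gamma|^2-2|Ds|\,|\gamma| .
\end{aligned}
\end{equation}
The last two terms add up to at least $-\frac12|Ds|^2$. Integrating gives $\int|s-\alpha|^2\leq\frac12\int|Ds|^2$, and the first inequality follows from Pythagoras' theorem.

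For the second, insert $|s-\alpha|^2\geq\frac12|\alpha|^2-|s|^2$ and $2|Ds|\,|\gamma|\leq|Ds|^2+|\gamma|^2$ into \eqref{key}:
\[
\Delta|\gamma|^2\geq\tfrac12|\alpha|^2+|\gamma|^2-M .
\]
Where $\alpha\neq0$ we have $\Delta\log|\alpha|^2=-2(2+\kappa)\geq-5$, so $\Delta|\alpha|^2\geq-5|\alpha|^2$. This also holds at the zeros of $\alpha$, which are minima of $|\alpha|^2$. Hence the function $W=|\alpha|^2+12|\gamma|^2-12M$ satisfies
\[
\Delta W\geq W .
\]
Multiplying by $W_+=\max(W,0)$ and integrating gives $-\int|\nabla W_+|^2\geq\int W_+^2$. So $W\leq0$.
\end{proof}

We now define the bumps. On a standard disc $\Omega$, put $y=|z|^2$ and $a=\frac25$. Choose a unit vector of $K^2N$ at the centre, and extend it to a smooth unit section $\tau$ by parallel transport along the radii. Set
\begin{equation}\label{bump}
s=(a-y)(1-y)\,\tau .
\end{equation}
This section vanishes on $\partial\Omega$, so its extension by zero is Lipschitz.

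\begin{lemma}\label{bumplemma}
On $\Omega$, the section \eqref{bump} satisfies
\[
|s|^2+|Ds|^2\leq\frac16
\qquad\text{and}\qquad
\int_\Omega\Big(|s|^2-\frac12|Ds|^2\Big)\geq\frac{2\pi}{75}.
\]
\end{lemma}
\begin{proof}
Use geodesic polar coordinates $(t,\theta)$, with $e_1=\partial_t$ and $e_2=\partial_\theta/\sinh t$. Then
\[
|z|=\tanh\frac t2=\frac{\cosh t-1}{\sinh t},\qquad
\partial_ty=|z|(1-y),\qquad
\omega=\sinh t\,dt\wedge d\theta=\frac{2\,dy\wedge d\theta}{(1-y)^2}.
\]
We have $\nabla\tau=-iA\,d\theta\otimes\tau$ for a real function $A$ which vanishes at $t=0$. Since $K^2N$ has curvature $2+\kappa$, we have $\partial_tA=(2+\kappa)\sinh t$. So $A=(2+k)(\cosh t-1)$, where the function $k$ is an average of $\kappa$ along a radius and lies in $[0,\frac12]$. Thus $\nabla_1\tau=0$ and $i\nabla_2\tau=(2+k)|z|\tau$, and
\begin{align*}
\nabla_1s+i\nabla_2s&=|z|(1-y)\big[-(1+a-2y)+(2+k)(a-y)\big]\tau\\
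&=-|z|(1-y)\big[(1-a)-k(a-y)\big]\tau .
\end{align*}
The last bracket lies in $[\frac25,\frac35]$, so $|Ds|^2\leq\frac9{25}\,y(1-y)^2$. It follows that
\[
|s|^2+|Ds|^2\leq a(a-y)+ay=\frac4{25}\leq\frac16
\]
and
\[
\int_\Omega\Big(|s|^2-\frac12|Ds|^2\Big)\geq4\pi\int_0^a\Big((a-y)^2-\frac9{50}\,y\Big)dy
=4\pi\Big(\frac8{375}-\frac9{625}\Big)=\frac{52\pi}{1875}\geq\frac{2\pi}{75}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{balanced}]
At the centre $p$ of each of the $m$ discs, fix a vector $\tau_p\in(K^2N)_p$ of unit norm for $h$. For smooth $v$, let $s_v$ be the sum of the $m$ bumps \eqref{bump} built from the metric $e^{2v}h$ and the vectors $e^{-v(p)}\tau_p$. The Chern connection of $e^{2v}h$ is that of $h$ plus $2\partial v$. So on the disc centred at $p$,
\[
s_v(x)=\exp\Big(-v(p)-2\int_{[p,x]}\partial v\Big)\,s_0(x),
\]
where $[p,x]$ is the radial segment. This formula defines $s_v$ for every $v\in C^1$, and $v\mapsto s_v$ is continuous from $C^1$ to $C^0$.

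Let $\alpha_v$ be the orthogonal projection of $s_v$ onto $H^0(K^2N)$ for the product $\int e^{2v}\langle\cdot,\cdot\rangle$. This space is finite-dimensional and does not depend on $v$, so $\alpha_v$ is continuous in $v$. If $v$ is smooth and $0\leq c-\Delta v\leq\frac12$, both lemmas apply to the metric $e^{2v}h$. As the discs are disjoint, we can take $M=\frac16$, and we get \eqref{bal}.
\end{proof}

\section{Solving the curvature equations}\label{sec:fix}
We use Schauder's theorem in the following form \cite[Corollary 11.2]{GT01}: a continuous self-map of a nonempty closed convex subset of a Banach space has a fixed point if its image is relatively compact.

\begin{theorem}\label{analysis}
Let $\Sigma$ be a closed hyperbolic surface containing $m$ disjoint standard discs, and let $N$ be any holomorphic line bundle of degree $d$, where $1\leq d\leq m/600$. There are $\alpha\in H^0(K^2N)$ and smooth functions $u,v$ solving \eqref{system}, with
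\[
e^{2v-4u}|\alpha|^2\leq\frac{600\,d}{m}.
\]
\end{theorem}
\begin{proof}
Let $\calK_0$ be the convex set of pairs of smooth functions $(u,v)$ such that
\[
-\frac{\ln2}2\leq u\leq0,\qquad 0\leq c-\Delta v\leq\frac12,
\]
and let $\calK$ be its closure in $C^1(\Sigma)\times C^1(\Sigma)$. It contains $(0,0)$, because $c=2\pi d/\mathrm{Area}(\Sigma)\leq3d/(4m)\leq\frac12$. By continuity, the bounds \eqref{bal} and $1\leq e^{-2u}\leq2$ hold on all of $\calK$. Hence the function
\[
\phi=2\pi d\,\frac{e^{2v-2u}|\alpha_v|^2}{\int e^{2v-2u}|\alpha_v|^2}\in C^0(\Sigma)
\]
depends continuously on $(u,v)\in\calK$, and
\begin{equation}\label{phi}
\int\phi=2\pi d=\int c,\qquad
0\leq\phi\leq2\pi d\,\frac{4}{2\pi m/75}=\frac{300\,d}m\leq\frac12 .
\end{equation}
Define $T(u,v)=(U,V)$ by the linear equations
\begin{equation}\label{T}
(2-\Delta)U=2u+1-e^{2u}-\phi,\qquad \Delta V=c-\phi,\qquad \int V=0 .
\end{equation}
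The right sides are bounded in $C^0$ and depend continuously on $(u,v)$. The two solution operators are bounded from $C^0$ to $W^{2,p}$ for $2<p<\infty$, hence compact from $C^0$ to $C^1$. So $T$ is continuous with relatively compact image. We need no bound on the norms of these operators.

Let us check that $T$ preserves $\calK$. If $(u,v)\in\calK_0$, then $\phi$, $U$ and $V$ are smooth, and $c-\Delta V=\phi$ lies in $[0,\frac12]$. On $[-\frac{\ln2}2,0]$, the function $x\mapsto2x+1-e^{2x}$ increases from $\frac12-\ln2$ to $0$. Thus $-\ln2\leq(2-\Delta)U\leq0$, and evaluating at the extrema of $U$ gives $-\frac{\ln2}2\leq U\leq0$. So $T(\calK_0)\subset\calK_0$, and $T(\calK)\subset\calK$ by continuity.

Let $(u,v)$ be a fixed point of $T$, and let $\alpha$ be the positive constant multiple of $\alpha_v$ for which $\phi=e^{2v-2u}|\alpha|^2$. Then \eqref{T} becomes \eqref{system}, and $u,v$ are smooth by elliptic regularity. Finally, $e^{2v-4u}|\alpha|^2=e^{-2u}\phi\leq600\,d/m$ by \eqref{phi}.
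\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{main}]
Gluing opposite sides of the regular hyperbolic octagon with angles $\pi/4$ gives a closed hyperbolic surface $S$ of genus $2$. The inradius of this octagon has hyperbolic cosine $\cot\frac\pi8=1+\sqrt2>\frac73$, so $S$ contains a standard disc. A surjection $\pi_1S\to\mathbb Z/(g-1)\mathbb Z$ defines a cover of genus $g$, which we identify with $\Sigma$. The disc lifts to $m=g-1$ disjoint standard discs.

Let $N$ be a holomorphic line bundle of degree $d$ on $\Sigma$. As $m>1200\,d/r^2>600\,d$, Theorem \ref{analysis} gives a solution of \eqref{system}. Proposition \ref{bonnet} turns it into a representation $\rho$ and a superminimal equivariant immersion $f$ with normal bundle $N$ and
\[
|\II_f|^2=2e^{2v-4u}|\alpha|^2\leq\frac{1200\,d}{g-1}<r^2 .
\]
By Proposition \ref{AF}, $f$ is a proper embedding, $\rho$ is discrete, faithful and convex-cocompact, and $\rho\backslash\HH^4$ is diffeomorphic to the total space of $N$. Since $f$ is minimal and $r<1$, the representation is almost-Fuchsian.
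\end{proof}

\begin{remark}\label{sharp}
Conversely, let $f$ be an equivariant superminimal immersion with $|\II_f|<r$ and normal bundle of degree $d$. By the Ricci equation, its normal curvature has absolute value $\frac12|\II_f|^2$. By the Gauss equation and the Gauss--Bonnet formula, the induced area of $\Sigma$ is at most $4\pi(g-1)$. So $2\pi d<2\pi r^2(g-1)$, and the condition $g>1+d/r^2$ is necessary.
\end{remark}

\end{document}
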